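\documentclass[3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Lc}{\mathcal L}
\newcommand{\hP}{\widehat\Phi}
\newcommand{\ep}{\varepsilon}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}

\begin{frontmatter}
\title{Optimal textures for the generalized Reynolds equation:\\ the Rayleigh step is not the best slider bearing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how much the texture of a wall can improve a lubricated device of prescribed clearance. The film obeys a generalized Reynolds equation, which may account for a micropolar lubricant, wall slip and riblets. By a relaxation argument, we show that a smooth pressure field is a limit of pressures of textured films if and only if it satisfies one scalar inequality on each closed isobar. We deduce an exact one-dimensional formula for the best load of a wide slider bearing, and prove that profiles independent of the transverse variable always fall short of it. For a Newtonian fluid, the Rayleigh step, regarded as optimal since 1918, is exceeded by more than $5\%$, while no texture exceeds it by $20\%$. We also find in closed form the best performance of a Newtonian viscous pump, and the best seal with riblets.
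\end{abstract}
\end{frontmatter}

\section{Introduction}

Hydrodynamic lubrication keeps two solids apart by the pressure that their relative motion creates in a thin layer of fluid. It is the working principle of thrust pads, of contactless seals and of many micromechanical bearings. The walls of such devices can now be engraved with almost any relief, and a large literature looks for reliefs that raise their performance, see the survey \cite{GWH}.

The mathematical theory has mostly addressed the direct problem: given the walls and the lubricant, find the equation for the pressure. For smooth walls and a Newtonian fluid this is the Reynolds equation, justified in \cite{BC86}. Its coefficients are modified by roughness \cite{BC88}, by riblets on a slipping wall \cite{CLS}, and by the microstructure of the fluid \cite{BBC,BL}. Bonnivard, Pa\v{z}anin and Su\'arez-Grau \cite{BPS} derived a generalized Reynolds equation that combines riblets, micropolarity and slip. Their computations for a squeeze-film bearing indicate that roughness can improve the device.

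This leads to the design problem: among all walls that respect a given clearance, what is the best possible performance? In pure squeeze, the load decreases with the mobility of the film, so that walls can be compared through their coefficients. When a wall slides there is no such monotonicity, because a thicker film drags more fluid but also leaks more.

Rayleigh \cite{Ray} solved the sliding problem for an infinitely wide pad whose profile depends only on the coordinate along the motion, see also \cite{MRM}. The best such profile is a single step, which carries the load $0.2063\,\mu UL^2/h_0^2$ per unit width. Here $\mu$ is the viscosity, $U$ the speed, $L$ the length of the pad and $h_0$ the clearance. This step is commonly described as the best of all bearing geometries, see e.g.\ \cite{RSS}. For pads of finite width, optimality conditions and numerical solutions go back to \cite{BT,RM}. In \cite{BCJ}, an untextured pad is shown to be locally optimal with respect to uniform periodic textures. For viscous seals, the classical optimum is computed within the family of parallel grooves \cite{BoT,Sta}. To our knowledge, the optimum over all two-dimensional textures was not known for either device.

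In this paper we solve both problems for a general law of the film, which includes that of \cite{BPS}. First, we characterize the pressures that textures can produce on any simply connected pad (Theorem \ref{thm:iso}). Next, we identify the best load of a wide slider and show that it exceeds the one-dimensional optimum, whatever the lubricant (Theorem \ref{thm:wide}). In the Newtonian case the gain over the Rayleigh step lies between $5\%$ and $20\%$ (Theorem \ref{thm:ray}). Finally, we determine the exact range of operation of a viscous pump (Theorems \ref{thm:pump} and \ref{thm:seal}).

The mechanism is the following. A deep narrow groove drawn along an isobar carries fluid at almost no cost. With such grooves, the flux needs to be balanced only over each isobar as a whole. One part of a bearing can then act as a pump for another part, which works at a higher pressure.

The relaxation of design problems by fine laminates is classical \cite{MT}. We use it through the error functional of Kohn and Vogelius \cite{KV}, who computed its relaxation for isotropic conductors. A related question, the realizability of a given electric field, is studied in \cite{BMT}. What is new here is the reduction to isobars in the presence of the sliding term, and the solution of the resulting problems.

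The rest of the paper has the following plan. Sections 2 and 3 contain the setting and the notation. The results are stated in Section 4, and the general ones are proved in Section 5. Section 6 treats Newtonian films and riblets. Some arithmetic is collected in the Appendix.

\section{Position of the problem}

The pad is a bounded, simply connected Lipschitz domain $\omega\subset\RR^2$, with coordinates $(x,y)$. One wall is flat and slides in the direction $e_1=(1,0)$. The other is at rest and carries the texture.

\subsection{Film laws and textures}

The pressure $p$ and the flux $q$, integrated across the film, satisfy
\begin{equation}\label{rey}
q=b-A\nabla p,\qquad {\rm div}\,q=0\ \hbox{ in }\omega,\qquad p=0\ \hbox{ on }\partial\omega .
\end{equation}
The mobility $A$ and the dragged flux $b$ depend on the local thickness of the film and on the local finish of the wall.

\begin{df}
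A \emph{film law} is a set $\Fc$ of pairs $(A,b)$, with $A$ a symmetric $2\times2$ matrix and $b\in\RR^2$, such that
\begin{itemize}
\item[(H1)] $A\ge aI$ and $A^{-1}b\cdot b\le M$ on $\Fc$, for some constants $a,M>0$;
\item[(H2)] the least eigenvalue of $A$ is unbounded on $\Fc$.
\end{itemize}
It is \emph{symmetric} if it is invariant under $(A,b)\mapsto(TAT,Tb)$, where $T={\rm diag}(1,-1)$. A \emph{texture} is a bounded measurable map $\tau=(A,b):\omega\to\Fc$.
\end{df}

Condition (H1) expresses the clearance, and (H2) says that the wall may be cut as deeply as we wish. Symmetry means that the mirror image of an available finish is available. Each texture has a unique pressure $p_\tau\in H^1_0(\omega)$, and the best load is
$$W(\omega)=\sup_\tau\int_\omega p_\tau .$$

\subsection{Examples}

We measure lengths along the pad by $L$, the thickness $h$ by $h_0$, and the pressure by $6\mu UL/h_0^2$. The following film laws are symmetric.

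\paragraph{Newtonian film between adherent walls} The classical Reynolds equation corresponds to
\begin{equation}\label{newt}
A=h^3I,\qquad b=he_1,\qquad h\ge1 .
\end{equation}

\paragraph{Newtonian film over riblets} On a slipping wall with ribs of unit direction $e$, the effective condition of \cite{BPS,CLS} is free slip along $e$, with a friction coefficient $E$ across the ribs. Integration across the film gives
\begin{equation}\label{rib}
A=h^3(I+3S),\qquad b=h(I+S)e_1,\qquad h\ge1,
\end{equation}
with $S=e\otimes e+(1+hE)^{-1}(I-e\otimes e)$. The sub-critical and super-critical regimes of \cite{BPS} give $S=I$ and $S=e\otimes e$, and an adherent wall gives $S=0$. In the law \eqref{rib} we allow every symmetric matrix $0\le S\le I$.

\paragraph{Micropolar film over riblets} Consider the effective system of \cite[Theorem 2]{BPS}, with the flat wall sliding. It decouples in the frame of the ribs. Under the coercivity assumptions of that paper, its flux has the form \eqref{rey}, with $A$ positive and diagonal in this frame. Let the thickness and the amplitude of the ribs vary in a compact admissible range, and let their direction be arbitrary. Add the micropolar films with zero boundary conditions of all thicknesses $h\ge1$, for which $b=he_1$ and $A$ is a scalar comparable to $h^3$, see \cite{BL}. The result is a film law.

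\section{Notation}

We write $\xi^\perp=(-\xi_2,\xi_1)$, $\nabla^\perp\psi=(\nabla\psi)^\perp$ and $s_\pm=\max(\pm s,0)$. The letter $C$ denotes a constant which may change from line to line. We set
\begin{equation}\label{Phi}
\Phi(\xi)=\sup_{(A,b)\in\Fc}\,(b\cdot\xi-A\xi\cdot\xi).
\end{equation}
This is the largest pumping power $q\cdot\xi$ that the film can deliver against the pressure gradient $\xi$. We denote by $\hP$ the concave envelope of $\Phi$, and we put $\varphi(s)=\hP(s,0)$. By (H1),
\begin{equation}\label{growth}
-C(1+|\xi|^2)\le\Phi(\xi)\le\hP(\xi)\le \tfrac12M-\tfrac12a|\xi|^2,\qquad \hP(0)\ge0 .
\end{equation}
In particular $\hP$ is continuous. By $\Pc$ we denote the closure in $L^2(\omega)$ of the set of all pressures $p_\tau$.

Let $p\in H^1_0(\omega)\cap C(\overline\omega)$ vanish on $\partial\omega$. We call $p$ \emph{smooth} if $p\in C^\infty(\omega)$. We call it \emph{regular} if it is locally Lipschitz and if, for a.e.\ $t$, every point of $\{p=t\}$ has a neighbourhood on which $p$ is the first component of a bi-Lipschitz map onto an open rectangle. Such a neighbourhood exists when some directional derivative of $p$ has a positive lower bound near the point. By Sard's theorem, smooth functions are regular.

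Almost every level set of a regular function is a finite union of disjoint closed Lipschitz curves, its \emph{closed isobars}. For a smooth $p$, we use this name for every simple closed curve in $\omega$ on which $p$ is constant and $\nabla p\neq0$. For a closed isobar $\gamma$ we set
$$I(\gamma)=\int_\gamma\frac{\hP(\nabla p)}{|\nabla p|}\,ds .$$

Let $\ell^+,\ell^-$ be positive step functions on $(0,\infty)$ with finitely many steps, and let
$$X^+(t)=\int_0^t\ell^+,\qquad X^-(t)=1-\int_0^t\ell^- .$$
These functions meet at a single level $P$. The \emph{tent} with data $\ell^\pm$ and peak $P$ is the function $u\in H^1_0(0,1)$ such that $\{u>t\}=(X^+(t),X^-(t))$ for $0\le t\le P$. Its \emph{net flux} is
\begin{equation}\label{net}
n_u(t)=\ell^+(t)\,\varphi\big(1/\ell^+(t)\big)+\ell^-(t)\,\varphi\big(-1/\ell^-(t)\big)\quad\hbox{for }0<t<P,
\end{equation}
and $n_u(t)=0$ for $t\ge P$. A \emph{mixture} is a finite family of tents $u_j$ with weights $\theta_j>0$ of sum one. Its load and net flux are
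$$\Lc=\sum_j\theta_j\int_0^1u_j,\qquad n=\sum_j\theta_jn_{u_j}.$$

\section{Main results}

\subsection{Attainable pressures}

Our first result eliminates the texture from the design problem.

\begin{tm}\label{thm:iso}
Let $\Fc$ be a film law. A smooth function $p$ belongs to $\Pc$ if and only if
\begin{equation}\label{iso}
I(\gamma)\ge0\quad\hbox{for every closed isobar $\gamma$ of $p$.}
\end{equation}
These functions are dense in $\Pc$. In particular, $W(\omega)$ is the supremum of $\int_\omega p$ over the smooth functions satisfying \eqref{iso}.
\end{tm}

\subsection{The wide slider bearing}

We take $\omega_B=(0,1)\times(0,B)$. We compare it with the infinite strip carrying a texture that depends only on $x$. The pressure $p\in H^1_0(0,1)$ of such a texture is determined by the condition that $b_1-A_{11}p'$ be constant. Let $c_1$ be the supremum of $\int_0^1p$ over these one-dimensional textures, and define
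\begin{equation}\label{cstar}
c_*=\inf_\lambda\ \sup_{u\in H^1_0(0,1)}\int_0^1\big(u+\lambda(u)\,\varphi(u')\big)\,dx,
\end{equation}
where $\lambda$ runs over the bounded nonnegative Borel functions on $\RR$. By \eqref{growth}, $c_*$ is finite.

\begin{tm}\label{thm:wide}
Let $\Fc$ be a symmetric film law. Then
\begin{equation}\label{limit}
\sup_{B>0}\frac{W(\omega_B)}B=\lim_{B\to\infty}\frac{W(\omega_B)}B=c_* .
\end{equation}
Moreover $c_*\ge1.0004\,c_1$. Hence, as soon as $c_1>0$, every sufficiently wide finite pad admits a texture whose load per unit width exceeds $c_1$.
\end{tm}

The factor $1.0004$ serves only to show that the gain is strict for every film law. For the law \eqref{newt}, the constant $c_1$ is Rayleigh's value \cite{MRM,Ray},
$$c_R=\frac{4\sqrt3-6}{27}=0.034377\ldots,$$
and the gain is much larger.

\begin{tm}\label{thm:ray}
For the Newtonian law \eqref{newt},
$$1.05\,c_R<0.0361<c_*\le\frac7{576}+\frac{\ln2}{24}<1.2\,c_R .$$
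In particular, there are $B<\infty$ and $h\in C^\infty(\overline{\omega_B})$, with $h\ge1$, such that the solution of ${\rm div}(h^3\nabla p)=\partial_xh$ in $H^1_0(\omega_B)$ satisfies $\int_{\omega_B}p>1.05\,c_RB$.
\end{tm}

\begin{rem}
The gain is obtained in spite of the leakage through the sides of the pad. The upper bound $c_*$ also holds, with the same proof, for textures of the infinite strip that are periodic in $y$. The usual cavitation condition does not change these results, see Remark \ref{rem:cav}.
\end{rem}

\subsection{Viscous pumps and seals}

Here the film occupies the cylinder $(\RR/\mathbb Z)\times(0,1)$. The wall slides in the periodic direction, and the texture drives a prescribed flux $Q$ from $y=0$ to $y=1$. Let $V$ be the space of $H^1$ functions $v$ on the cylinder that vanish at $y=0$ and equal a constant $[v]$ at $y=1$. The pressure $p_\tau\in V$ is defined by
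\begin{equation}\label{pump}
\int(b-A\nabla p_\tau)\cdot\nabla v=Q\,[v]\qquad\forall v\in V,
\end{equation}
and the pressure rise is $P(\tau,Q)=[p_\tau]$. A seal corresponds to $Q=0$.

\begin{tm}\label{thm:pump}
For every film law and every $Q\in\RR$, the closure of the set of pressure rises $P(\tau,Q)$ is $\{P\in\RR:\ QP\le\hP(0,P)\}$.
\end{tm}

\begin{tm}\label{thm:seal}
\begin{itemize}
\item[(i)] For the law \eqref{newt} and $Q\ge0$, the best pressure rise is given parametrically by
\begin{equation}\label{char}
Q=\frac{H-3}2\sqrt{\frac H{4-H}},\qquad \sup_\tau P(\tau,Q)=\frac1{2(H^2-H-3)}\sqrt{\frac{4-H}H},\qquad 3\le H<4 .
\end{equation}
In particular $\sup_\tau P(\tau,0)=1/(6\sqrt3)$.
\item[(ii)] For the law \eqref{rib}, $\max_\tau P(\tau,0)=1/4$. The maximum is attained by $h=1$ and uniform super-critical riblets making the angle $\arctan(1/2)$ with the motion.
\end{itemize}
\end{tm}

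\begin{rem}
The least sealing coefficient $1/P$ for adherent walls is thus $6\sqrt3=10.39\ldots$, against about $10.97$ in the classical theory of parallel grooves \cite{BoT,Sta}. A slipping wall without riblets ($S=I$) gives half the Newtonian sealing pressure. By (ii), riblets multiply the best performance of such a wall by exactly $3\sqrt3$.
\end{rem}

\section{Proofs of the main results}

Besides standard elliptic theory, we use two classical theorems.

\medskip\noindent\emph{Relaxation} \cite[Theorems 5.3 and 9.1]{Dac}. Let $J$ be a Borel function on $2\times2$ matrices with $0\le J\le C(1+|\cdot|^2)$. Its quasiconvex envelope $R$ satisfies $0\le R\le J$, is continuous, and is convex along rank-one directions. For every $w\in H^1(\omega)^2$ there are $w_k\in w+H^1_0(\omega)^2$ with $w_k\to w$ in $L^2$ and $\int_\omega J(\nabla w_k)\to\int_\omega R(\nabla w)$.

\medskip\noindent\emph{Minimax} \cite{Fan}. Let $X$ be a compact convex set and $Y$ a convex set. If $F:X\times Y\to\RR$ is affine in each variable and continuous in the first, then $\inf_Y\max_XF=\max_X\inf_YF$. We apply this with $X$ an order interval of $L^\infty$, in the weak-$*$ topology.

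\subsection{Relaxation of the film law}

The failure of a gradient $\xi$ and a flux $q$ to obey the film law is measured by
$$J(\xi,q)=\inf_{(A,b)\in\Fc}A^{-1}(q-b+A\xi)\cdot(q-b+A\xi).$$
This function is upper semicontinuous and has quadratic growth. We regard it as a function of the matrix with rows $\xi$ and $\eta$, where $q=\eta^\perp$, and we call $R(\xi,q)$ its quasiconvex envelope. The rank-one directions are the pairs $(\delta\xi,\delta q)$ with $\delta\xi\cdot\delta q=0$.

\begin{lm}\label{lm:R}
For all $\xi,q\in\RR^2$, we have $R(\xi,q)\le4\big(q\cdot\xi-\hP(\xi)\big)_+$.
\end{lm}

\noindent{\bf Proof.} By (H2), there are $(A_k,b_k)\in\Fc$ such that the least eigenvalue of $A_k$ tends to infinity. We divide the proof into four steps.

\medskip{\it Step 1. Deep films.} For fixed $q$, the vectors $\xi_k=A_k^{-1}(b_k-q)$ tend to zero by (H1), and $J(\xi_k,q)=0$. Since $R$ is continuous, $R(0,q)=0$ for every $q$.

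\medskip{\it Step 2. Grooves along the isobars.} Let $s\in\RR$ and $0<\theta<1$. The states $(\xi,q)$ and $(0,q+s\xi^\perp/\theta)$ differ by a rank-one direction. By Step 1,
$$R\big((1-\theta)\xi,\,q+s\xi^\perp\big)\le(1-\theta)R(\xi,q).$$
Letting $\theta\to0$ gives $R(\xi,q+s\xi^\perp)\le R(\xi,q)$. Since $q$ and $s$ are arbitrary, equality holds. Thus
$$R(\xi,q)=\rho(\xi,q\cdot\xi)\quad\hbox{for }\xi\ne0,$$
where $\rho(\xi,w)=R(\xi,w\xi/|\xi|^2)$ is nonnegative, continuous for $\xi\neq0$, and convex in $w$.

\medskip{\it Step 3. Slopes of $\rho$.} Fix $\xi\ne0$ and put $w_k^\pm=(b_k\pm A_k\xi)\cdot\xi$. By (H1), $|b_k\cdot\xi|^2\le MA_k\xi\cdot\xi$, so $w_k^\pm\sim\pm A_k\xi\cdot\xi\to\pm\infty$. The definition of $J$ gives
$$\rho(\xi,w_k^-)=0,\qquad\rho(\xi,w_k^+)\le4A_k\xi\cdot\xi .$$
By convexity, $\rho(\xi,\cdot)$ is nondecreasing and $4$-Lipschitz.

\medskip{\it Step 4. Zeros of $\rho$.} Suppose that $\rho(\xi_1,w_1)=\rho(\xi_2,w_2)=0$, with $\xi_1,\xi_2$ linearly independent. There is a single $q$ such that $q\cdot\xi_i=w_i$ for $i=1,2$. Since $R(\cdot,q)$ is convex, $\rho$ vanishes on the segment joining the two points.

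Now let $\xi\ne0$ and $w<\hP(\xi)$. There are a finite convex combination $\xi=\sum\theta_i\xi_i$, with $\theta_i>0$, and pairs $(A^i,b^i)\in\Fc$ such that
$$w<\sum\theta_iw_i,\qquad w_i=b^i\cdot\xi_i-A^i\xi_i\cdot\xi_i .$$
Perturb the $\xi_i$ successively so that $\xi_1\ne0$ and each later $\xi_i$ is independent of the weighted mean of the preceding ones. Change the $w_i$ accordingly. Each $(\xi_i,w_i)$ is a zero of $\rho$, and by induction so is their barycentre. Letting the perturbation tend to zero and using monotonicity, we get $\rho(\xi,w)=0$. Hence $\rho(\xi,\cdot)$ vanishes on $(-\infty,\hP(\xi)]$, and Step 3 ends the proof.\fin

For $p,\psi\in H^1(\omega)$ we set
$$D(p,\psi)=\int_\omega\big(\nabla^\perp\psi\cdot\nabla p-\hP(\nabla p)\big)_+ .$$

\begin{prop}\label{pr:real}
Let $p,\psi\in H^1(\omega)$ and $\ep>0$. There exist a texture $(A,b)$ with finitely many values, $\tilde p\in p+H^1_0(\omega)$ and $\tilde\psi\in\psi+H^1_0(\omega)$ such that $\|\tilde p-p\|_{L^2}\le\ep$ and
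\begin{equation}\label{err}
\int_\omega A^{-1}f\cdot f\le4D(p,\psi)+\ep,\qquad\hbox{where } f=\nabla^\perp\tilde\psi-b+A\nabla\tilde p .
\end{equation}
\end{prop}

\noindent{\bf Proof.} The relaxation theorem and Lemma \ref{lm:R} give $\tilde p,\tilde\psi$ with $\|\tilde p-p\|_{L^2}\le\ep$ and $\int J(\nabla\tilde p,\nabla^\perp\tilde\psi)\le4D+\ep/2$. Take a dense sequence in $\Fc$, and define $J_k$ like $J$, using only its first $k$ elements. Then $J_k$ decreases to $J$. By dominated convergence, $\int J_k(\nabla\tilde p,\nabla^\perp\tilde\psi)\le4D+\ep$ for large $k$. At each point, we choose the first element that realizes the minimum $J_k$.\fin

\noindent{\bf Proof of Theorem \ref{thm:pump}.} Let $P=P(\tau,Q)$. The mean of $\nabla p_\tau$ is $(0,P)$. Taking $v=p_\tau$ in \eqref{pump} and using Jensen's inequality, we get $QP\le\int\hP(\nabla p_\tau)\le\hP(0,P)$.

Conversely, suppose that $QP\le\hP(0,P)$. Apply Proposition \ref{pr:real} on the unit square to $p=Py$ and $\psi=Qx$, for which $D=0$. Then $\tilde p\in V$ and $[\tilde p]=P$. Since $\tilde\psi-\psi\in H^1_0$, we have $\int\nabla^\perp\tilde\psi\cdot\nabla v=Q[v]$ for every $v\in V$. For $v=\tilde p-p_\tau$, this identity and \eqref{pump} give $\int A\nabla v\cdot\nabla v=\int f\cdot\nabla v$. By the Cauchy--Schwarz inequality,
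\begin{equation}\label{energy}
a\|\nabla v\|_{L^2}^2\le\int A\nabla v\cdot\nabla v\le\int A^{-1}f\cdot f .
\end{equation}
Therefore $a|P-P(\tau,Q)|^2\le\ep$.\fin

\subsection{Reduction to the isobars}

The next estimate is a quantitative form of the sufficiency of \eqref{iso}. We denote by $C_\omega$ the Poincar\'e constant of $H^1_0(\omega)$.

\begin{prop}\label{pr:dist}
Every regular function $p$ satisfies
$${\rm dist}_{L^2}(p,\Pc)^2\le\frac{4C_\omega^2}a\int_\RR\ \sum_{\gamma\subset\{p=t\}}I(\gamma)_-\ dt .$$
\end{prop}

\noindent{\bf Proof.} Let $\psi\in H^1(\omega)$, apply Proposition \ref{pr:real}, and put $v=\tilde p-p_\tau\in H^1_0(\omega)$. The fields $\nabla^\perp\tilde\psi$ and $b-A\nabla p_\tau$ are both orthogonal to $\nabla v$, so \eqref{energy} holds again. Letting $\ep\to0$, we find
$${\rm dist}_{L^2}(p,\Pc)^2\le\frac{4C_\omega^2}a\,\inf_\psi D(p,\psi).$$
By the minimax theorem,
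$$\inf_\psi D(p,\psi)=\max_{0\le\chi\le1}\ \inf_\psi\int_\omega\chi\,\big(\nabla^\perp\psi\cdot\nabla p-\hP(\nabla p)\big).$$
Let $\chi$ be a maximizer. The inner infimum is finite, so the term that is linear in $\psi$ vanishes. Hence $\chi\nabla p$ is curl-free, and locally it is the gradient of a Lipschitz function $g$.

In a bi-Lipschitz chart whose first coordinate is $p$, the derivative of $g$ with respect to the second coordinate vanishes. So $g$, and hence $\chi$, is a.e.\ a function of $p$ in the chart. Countably many charts cover the union of all such charts. It follows that, for a.e.\ $t$, the function $\chi$ equals a constant $\chi(\gamma)\in[0,1]$ almost everywhere on each isobar $\gamma\subset\{p=t\}$. Since $\hP(0)\ge0$, the coarea formula gives
$$\inf_\psi D(p,\psi)=-\int_\omega\chi\,\hP(\nabla p)\le-\int_\RR\sum_{\gamma\subset\{p=t\}}\chi(\gamma)I(\gamma)\,dt\le\int_\RR\sum_{\gamma\subset\{p=t\}}I(\gamma)_-\,dt .$$
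\fin

\noindent{\bf Proof of Theorem \ref{thm:iso}.} Sufficiency follows from Proposition \ref{pr:dist}.

\medskip{\it Necessity.} Let $p$ be smooth, and let $p_k=p_{\tau_k}\to p$ in $L^2(\omega)$, with fluxes $q_k$. Testing \eqref{rey} with $p_k$ and using (H1) gives $a\|\nabla p_k\|_{L^2}^2\le M|\omega|$. So $p_k\rightharpoonup p$ in $H^1_0(\omega)$.

Let $\gamma$ be a closed isobar at level $t$. A neighbourhood of $\gamma$ is smoothly foliated by closed isobars $\gamma_s$, with $s$ close to $t$. By Fubini's theorem and Fatou's lemma, we can choose a small $\delta>0$ and a subsequence which is bounded in $H^1(\gamma_{t\pm\delta})$ and converges to $p$ in $L^2(\gamma_{t\pm\delta})$. It then converges uniformly on these two curves. Let $O$ be the annulus between them.

Take $\zeta\ge0$ in $C_c(t-\delta,t+\delta)$, and let $Z$ be the primitive of $\zeta$ that vanishes at the level of the outer curve. For large $k$, the function $Z(p_k)$ vanishes on the outer curve and is constant on the inner one. Since $\omega$ is simply connected, its extension from $O$ by these constants belongs to $H^1_0(\omega)$. Testing \eqref{rey} with it, we obtain
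$$0=\int_O\zeta(p_k)\,q_k\cdot\nabla p_k\le\int_O\zeta(p_k)\,\hP(\nabla p_k).$$
The last integrand is continuous, bounded above and concave in the gradient, so the integral is weakly upper semicontinuous \cite[Theorem 3.23]{Dac}. Hence
$$0\le\int_O\zeta(p)\,\hP(\nabla p)=\int\zeta(s)I(\gamma_s)\,ds .$$
As $\zeta$ is arbitrary and $I(\gamma_s)$ is continuous in $s$, we get $I(\gamma)\ge0$.

\medskip{\it Density.} Extend a texture $\tau$ by a fixed element of $\Fc$ outside $\omega$, and mollify it. The new coefficients $(A_\ep,b_\ep)$ are uniformly bounded and elliptic, and they converge a.e. They satisfy $b_\ep\cdot\xi-A_\ep\xi\cdot\xi\le\Phi(\xi)$ for all $\xi$, since this inequality is linear in the coefficients. The corresponding solutions $p_\ep$ of \eqref{rey} are smooth in the sense of Section 3, see \cite[Chapter 8]{GT}, and they converge to $p_\tau$ in $H^1_0(\omega)$. A closed isobar $\gamma$ of $p_\ep$ bounds a subdomain of $\omega$, so
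$$0=\int_\gamma(b_\ep-A_\ep\nabla p_\ep)\cdot\frac{\nabla p_\ep}{|\nabla p_\ep|}\,ds\le I(\gamma).$$
Thus $p_\ep$ satisfies \eqref{iso}.\fin

\subsection{Wide pads}

We put $c_\infty=\liminf_{B\to\infty}W(\omega_B)/B$. A constant texture has zero pressure, so $c_\infty\ge0$. The following lemma places the tents of a mixture side by side, in such a way that each level consists of a single isobar.

\begin{lm}\label{lm:mix}
Every mixture satisfies $\Lc\le c_\infty+2a^{-1/2}\|n_-\|_{L^1}^{1/2}$.
\end{lm}

\noindent{\bf Proof.} Order the tents so that their peaks satisfy $P_1\ge\dots\ge P_m$. For large $B$, divide $(0,B)$ into $m$ consecutive \emph{strips} of widths $\theta_j(B-m+1)$, separated by \emph{gaps} of width one. Let $X^\pm(t,y)$ equal $X_j^\pm(t)$ on the $j$-th strip and interpolate affinely in $y$ on the gaps. Define $p^\pm$ on $\overline{\omega_B}$ by
$$X^\pm\big(p^\pm(x,y),y\big)=x,\qquad\hbox{and set}\qquad p=\min(p^+,\,p^-,\,y,\,B-y).$$
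All the constants below are independent of $B$. The functions $p^\pm$ are Lipschitz, and $\pm\partial_xp^\pm$ has a positive lower bound. So $|\nabla p|$ lies a.e.\ between two positive constants. Moreover $0\le p\le P_1$, and $p=0$ on $\partial\omega_B$. On the $j$-th strip $p=u_j(x)$, except within distance $P_1$ of the sides $y=0$ and $y=B$. Hence
$$\int_{\omega_B}p=B\Lc+O(1).$$

Let $0<t<P_1$ be different from all the peaks. We have
$$\{p>t\}=\{t<y<B-t,\ \ X^+(t,y)<x<X^-(t,y)\}.$$
The difference $X^-(t,\cdot)-X^+(t,\cdot)$ is positive on an initial family of strips, negative on the remaining ones, and affine on the gaps. It therefore has at most one zero, which lies inside a gap, and there its slope is negative. Consequently $\{p=t\}$ is a single closed polygon $\gamma_t$.

Let us check that $p$ is regular. At a point of $\gamma_t$, at most two of the four functions defining $p$ equal $t$. It suffices to find a direction in which these functions increase at a positive rate near the point. This is clear if there is only one. For one of $p^\pm$ together with $y$ or $B-y$, a direction $(\pm K,\pm1)$ with $K$ large will do. For $p^+$ together with $p^-$, we are at the zero found above. There the functions $\partial_yX^\pm$ are continuous, and we can choose $\kappa$ with $\partial_yX^-<\kappa<\partial_yX^+$. The derivatives of $p^\pm$ in the direction $(-\kappa,-1)$ are $(\partial_yX^\pm-\kappa)/\partial_tX^\pm$, and both have a positive lower bound near the point.

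The parts of $\gamma_t$ in the gaps and near the two sides have bounded length. By \eqref{net}, $I(\gamma_t)=B\,n(t)+O(1)$, uniformly for a.e.\ $t\in(0,P_1)$. Since $C_{\omega_B}\le1$, Proposition \ref{pr:dist} gives
$$W(\omega_B)\ge\int_{\omega_B}p-\sqrt B\ {\rm dist}_{L^2}(p,\Pc)\ge B\Lc-C-2a^{-1/2}\sqrt B\,\big(B\|n_-\|_{L^1}+C\big)^{1/2}.$$
We divide by $B$ and let $B\to\infty$.\fin

Next we show that tents are enough to compute $c_*$.

\begin{lm}\label{lm:tent}
Let $c\ge0$, and let $\lambda\ge0$ be a bounded Borel function on $(0,\infty)$. If $\int_0^1u+\int_0^\infty\lambda\,n_u\le c$ for every tent $u$, then $c_*\le c$.
\end{lm}

\noindent{\bf Proof.} Let $\mathcal U$ be the set of piecewise affine functions $u\in H^1_0(0,1)$ that are positive in $(0,1)$ and have no zero slope. Such a function crosses a.e.\ level $t\in(0,\max u)$ an even number of times, with slopes $s_1,\dots,s_{2k}$ of alternating signs and $s_1>0$. Put
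$$\ell^+(t)=\sum_{i<2k}\frac1{|s_i|},\qquad\ell^-(t)=\frac1{|s_{2k}|}.$$
The tent $\bar u$ with these data has the same distribution function as $u$. Since $\sum_{i<2k}s_i/|s_i|=1$, Jensen's inequality gives $\sum_{i\le2k}\varphi(s_i)/|s_i|\le n_{\bar u}(t)$. By the change of variables $t=u(x)$,
\begin{equation}\label{U}
\int_0^1\big(u+\lambda(u)\varphi(u')\big)\le c\qquad\forall u\in\mathcal U .
\end{equation}

We now regularize $\lambda$. Let $0<\ep<1$ and $1-\ep\le r\le1$. Concavity and $\varphi(0)\ge0$ imply $\varphi(rs)\ge r\varphi(s)$. Apply \eqref{U} to $ru$, divide by $r$, and average over $r$. We obtain
\begin{equation}\label{U2}
\int_0^1\big(u+\lambda_\ep(u)\varphi(u')\big)\le\frac c{1-\ep}\quad\forall u\in\mathcal U,\qquad\lambda_\ep(t)=\frac1\ep\int_{1-\ep}^1\lambda(rt)\,dr .
\end{equation}
The function $\lambda_\ep$ is bounded and continuous on $(0,\infty)$. We extend it by zero to $(-\infty,0]$.

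It remains to prove \eqref{U2} for every $u\in H^1_0(0,1)$. Replacing $u$ by $u_+$ does not decrease the integral, so we may assume $u\ge0$. Choose $u_k\in\mathcal U$ converging to $u$ in $H^1$. Then $\varphi(u_k')\to\varphi(u')$ in $L^1$ by \eqref{growth}. The integrals over $\{u>0\}$ converge, because $\lambda_\ep(u_k)\to\lambda_\ep(u)$ boundedly there. On $\{u=0\}$ we have $\varphi(u')=\varphi(0)\ge0$ a.e., so the lower limit of the integrals is nonnegative, while the integrand for $u$ vanishes. Thus \eqref{U2} holds for $u$, and $c_*\le c/(1-\ep)$.\fin

\noindent{\bf Proof of Theorem \ref{thm:wide}.} We proceed in three steps.

\medskip{\it Step 1. Upper bound.} By symmetry, $\hP$ is even and concave in $\xi_2$, so $\hP(\xi)\le\varphi(\xi_1)$. Let $\lambda$ be as in \eqref{cstar}, let $\Lambda(t)=\int_0^t\lambda$, and let $p=p_\tau$. Testing \eqref{rey} with $\Lambda(p)$ gives
\begin{equation}\label{test}
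0=\int_{\omega_B}\lambda(p)\,q\cdot\nabla p\le\int_{\omega_B}\lambda(p)\,\varphi(\partial_xp).
\end{equation}
Therefore
$$\int_{\omega_B}p\le\int_0^B\!\!\int_0^1\big(p+\lambda(p)\varphi(\partial_xp)\big)\,dx\,dy .$$
Since $p(\cdot,y)\in H^1_0(0,1)$ for a.e.\ $y$, we get $W(\omega_B)\le c_*B$.

\medskip{\it Step 2. Lower bound.} Let $\ep>0$ and $K=1/(a\ep)$. By Lemma \ref{lm:mix} and Young's inequality, every mixture satisfies
$$\min_{0\le\lambda\le K}\Big(\Lc+\int_0^\infty\lambda\,n\Big)=\Lc-K\|n_-\|_{L^1}\le c_\infty+\ep .$$
The pairs $(\Lc,n)$ form a convex subset of $\RR\times L^1(0,\infty)$. By the minimax theorem, there is a single $\lambda$ such that $\Lc+\int\lambda n\le c_\infty+\ep$ for all mixtures. Lemma \ref{lm:tent} gives $c_*\le c_\infty+\ep$, which proves \eqref{limit}. We also record from Lemma \ref{lm:mix} that
\begin{equation}\label{bal}
c_*\ge\Lc\quad\hbox{for every mixture with }n\ge0 .
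\end{equation}

\medskip{\it Step 3. Strict gain.} Consider a one-dimensional texture with positive load and flux $Q=b_1-A_{11}p'$. Let $\alpha_0$ and $\beta_0$ be the essential suprema of $p'$ and $-p'$, which are positive. Since $p\le\min(\alpha_0x,\beta_0(1-x))$, the load is at most $1/(2\ell_0)$, where $\ell_0=1/\alpha_0+1/\beta_0$.

Choose $(A,b),(A',b')\in\Fc$ such that
$$Q=b_1-A_{11}\alpha=b_1'+A_{11}'\beta,$$
with $\alpha,\beta>0$ as close to $\alpha_0,\beta_0$ as we wish, and put $\ell=1/\alpha+1/\beta$. If a tent has slopes $\sigma\alpha$ and $-\sigma\beta$ at a level $t$, then \eqref{Phi} and \eqref{net} give
$$n_u(t)\ge(b_1-A_{11}\sigma\alpha)-(b_1'+A_{11}'\sigma\beta)=(A_{11}\alpha+A_{11}'\beta)(1-\sigma).$$
We mix two such tents with equal weights. On two successive layers, of heights $72/(125\ell)$ and $9/(25\ell)$, the first tent has $\sigma=24/25$ and $\sigma=9/10$. It ends exactly at the top of these layers. The second tent has $\sigma=26/25$ and $\sigma=11/10$ there, and $\sigma=1$ above. Then $n\ge0$, and the Appendix shows that $\Lc>0.5002/\ell$. By \eqref{bal}, $c_*\ge1.0004/(2\ell)$. We let $\ell\to\ell_0$ and take the supremum over the one-dimensional textures.\fin

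\begin{rem}\label{rem:cav}
With the Reynolds cavitation condition, the pressure $p\ge0$ solves $\int q\cdot\nabla(v-p)\le0$ for all nonnegative $v\in H^1_0(\omega_B)$. The choice $v=p-s\Lambda(p)$, with $s>0$ small, gives $\int\lambda(p)q\cdot\nabla p\ge0$. This can replace the equality in \eqref{test}. On the other hand, $p$ is a supersolution of \eqref{rey}, so $p\ge p_\tau$. Thus \eqref{limit} holds for this model with the same constant $c_*$.
\end{rem}

\section{Application to the Rayleigh bearing and to viscous seals}

The upper bounds of this section come from affine majorants of $\Phi$. For $z\in\RR^2$, the function $(b-z)\cdot\xi-A\xi\cdot\xi$ is maximal at $\xi=\frac12A^{-1}(b-z)$. Hence
\begin{equation}\label{supp}
\hP(\xi)\le z\cdot\xi+G(z),\qquad G(z)=\frac14\sup_{(A,b)\in\Fc}A^{-1}(b-z)\cdot(b-z).
\end{equation}

\subsection{A bearing better than the step}

\noindent{\bf Proof of Theorem \ref{thm:ray}.} {\it Lower bound.} For $h\ge1$ and $l>0$, take $\ell^+=3h^2$ and $\ell^-=l$. We use a film of thickness $h$ where the pressure rises, and of thickness one where it falls. By \eqref{Phi} and \eqref{net}, the net flux is at least $\frac23h-1-\frac1l$. We need the following four stages.
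\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
stage & $h$ & $l$ & $\ell^++\ell^-$ & net flux at least\\
\hline\hline
$\mathsf a$ & $5/2$ & $5$ & $95/4$ & $7/15$\\
$\mathsf b$ & $3/2$ & $4$ & $43/4$ & $-1/4$\\
$\mathsf c$ & $1$ & $3$ & $6$ & $-2/3$\\
$\mathsf d$ & $15/8$ & $4$ & $931/64$ & $0$\\
\hline
\end{tabular}
\end{center}
We build four tents on common layers, the $j$-th layer ending at the peak of the $j$-th tent. Their loads are computed in the Appendix.
\begin{center}
\begin{tabular}{|c||c|c|c|c||c|c|}
\hline
tent & layer 1 & layer 2 & layer 3 & layer 4 & $158\,\theta_j$ & load at least\\
\hline\hline
$u_1$ & $\mathsf a$ & & & & $75$ & $0.02105$\\
$u_2$ & $\mathsf b$ & $\mathsf a$ & & & $49$ & $0.03888$\\
$u_3$ & $\mathsf c$ & $\mathsf c$ & $\mathsf a$ & & $20$ & $0.06022$\\
$u_4$ & $\mathsf c$ & $\mathsf c$ & $\mathsf c$ & $\mathsf d$ & $14$ & $0.07318$\\
\hline
\end{tabular}
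\end{center}
On the four layers, $158\,n$ is bounded below by
$$75\cdot\tfrac7{15}-\tfrac{49}4-34\cdot\tfrac23=\tfrac1{12},\qquad49\cdot\tfrac7{15}-34\cdot\tfrac23=\tfrac15,\qquad20\cdot\tfrac7{15}-14\cdot\tfrac23=0,\qquad0 .$$
Hence \eqref{bal} gives $c_*\ge5.71279/158>0.0361>1.05\,c_R$.

By \eqref{limit}, some finite pad with a bounded thickness $h\ge1$ carries a load larger than $0.0361\,B$. Extend $h$ by one and mollify it. The pressures converge in $H^1_0$, so the thickness may be taken smooth.

\medskip{\it Upper bound.} For $s\ge1/3$, the supremum of $(h-s)^2/(4h^3)$ over $h\ge1$ is attained at $h=3s$ or at $h=1$. Thus
$$G(se_1)=\frac1{27s}\quad\hbox{for }\tfrac13\le s\le\tfrac43,\qquad G(se_1)=\frac{(s-1)^2}4\quad\hbox{for }s\ge\tfrac43 .$$
Take $\lambda=3/4$ in \eqref{cstar}, and use \eqref{supp} with $z=s(x)e_1$, where $s(x)=(1+4x)/3$. Since $\frac34\int_0^1s(x)u'\,dx=-\int_0^1u$, we obtain
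$$c_*\le\frac9{16}\int_{1/3}^{5/3}G(se_1)\,ds=\frac9{16}\Big(\frac{\ln4}{27}+\frac7{324}\Big)=\frac{\ln2}{24}+\frac7{576}=0.04103\ldots<1.2\,c_R .$$
\fin

In this design, the strips of type $u_1$ carry less than a Rayleigh step, but they take in more fluid than they lose. Grooves bring the excess to the other strips, which can then afford steep and leaky pressure profiles near their edges. The gain in these strips outweighs the loss in the first ones.

\subsection{Optimal pumps and seals}

\noindent{\bf Proof of Theorem \ref{thm:seal}.} (i) The first formula in \eqref{char} maps $[3,4)$ increasingly onto $[0,\infty)$. Denote the two right-hand sides in \eqref{char} by $Q_H$ and $P_H$, and put
$$\kappa=\frac1{2H+1},\qquad\alpha=\frac\kappa2H(H+2),\qquad\beta=\frac\kappa2\sqrt{H^3(4-H)},\qquad z=(\alpha,-\beta).$$
Then $|z|^2=\kappa H^2$, and expanding both sides shows that
$$\kappa h^3-|he_1-z|^2=\kappa(h-1)(h-H)^2 .$$
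So $G(z)=\kappa/4$, and equality holds in \eqref{supp} at the two points
$$\xi^h=\frac{he_1-z}{2h^3},\qquad h\in\{1,H\}.$$
By concavity, it holds on the segment joining them. We check in the Appendix that $(0,P_H)$ lies on this segment, and that $Q_HP_H=\kappa/4-\beta P_H$. Thus $Q_HP_H=\hP(0,P_H)$. Conversely, $Q_HP\le\hP(0,P)$ and \eqref{supp} imply $(Q_H+\beta)P\le\kappa/4$, that is, $P\le P_H$. We conclude by Theorem \ref{thm:pump}.

\medskip(ii) For $h=1$ and $S=e\otimes e$, with $e=(2,1)/\sqrt5$, the pressure $Py$ gives the transverse flux $\frac25-\frac85P$. This vanishes for $P=1/4$.

For the upper bound, take $z=(6/5,-2/5)$. The expression in \eqref{Phi} is affine in $S$, so we may restrict the law to the extreme points $S=0$, $S=I$ and $S=e\otimes e$, with $e$ any unit vector. Put $v=he_1-z/2$ and $w=he_1-z$. In the three cases, $h^3A^{-1}(b-z)\cdot(b-z)$ equals
$$|w|^2,\qquad|v|^2,\qquad(v\cdot e)^2+(w^\perp\cdot e)^2 .$$
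Each of these is at most the largest eigenvalue of the Gram matrix of $v$ and $w^\perp$. For $h\ge1$ we have
$$|w|^2\le|v|^2=h^2-\tfrac65h+\tfrac25,\qquad|v\cdot w^\perp|=\tfrac15h .$$
This eigenvalue is therefore at most
$$h^2-h+\tfrac25=\tfrac25h^3-\tfrac15(h-1)(2h^2-3h+2)\le\tfrac25h^3 .$$
Hence $\hP(0,P)\le\frac1{10}-\frac25P$, and Theorem \ref{thm:pump} gives $P(\tau,0)\le1/4$.\fin

\subsection{Conclusion}

Within the Reynolds model, a two-dimensional texture improves every load-carrying one-dimensional slider, and \eqref{cstar} measures the best improvement exactly. We have not found a closed form for this constant in the Newtonian case, where Theorem \ref{thm:ray} places the best load between $0.216$ and $0.247$ times $\mu UL^2/h_0^2$ per unit width. Our constructions use wide pads and deep narrow grooves, and we have not estimated the width and depth needed for a given gain. Each design is a fixed dimensionless profile, so its physical slopes tend to zero with $h_0/L$, as the lubrication approximation requires.

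\section*{Appendix}

Consider a tent made of layers of heights $\delta_i$, on each of which $\ell^\pm$ are constant. Its widths at the tops of the layers are $w_i=w_{i-1}-(\ell^++\ell^-)\delta_i$, with $w_0=1$. Its load is $\frac12\sum\delta_i(w_{i-1}+w_i)$.

\paragraph{The mixture of Theorem \ref{thm:wide}} Here $\ell^++\ell^-=\ell/\sigma$. The widths are $1,\frac25,0$ for the first tent, and $1,\frac{29}{65},\frac{17}{143},0$ for the second. The loads, multiplied by $\ell$, are
$$\frac{72}{125}\cdot\frac7{10}+\frac9{25}\cdot\frac15=0.4752,\qquad\frac{72}{125}\cdot\frac{47}{65}+\frac9{25}\cdot\frac{202}{715}+\frac12\Big(\frac{17}{143}\Big)^2=0.52526\ldots$$
Their mean exceeds $0.5002$.

\paragraph{The mixture of Theorem \ref{thm:ray}} The successive widths are
$$u_1:\ 1,\ 0;\qquad u_2:\ 1,\ \tfrac{52}{95},\ 0;\qquad u_3:\ 1,\ \tfrac{71}{95},\ \tfrac{5497}{9025},\ 0;\qquad u_4:\ 1,\ \tfrac{71}{95},\ \tfrac{5497}{9025},\ \tfrac{71}{95}\cdot\tfrac{5497}{9025},\ 0 .$$
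The heights of the layers are
$$\delta_1=\tfrac4{95},\qquad\delta_2=\tfrac4{95}\cdot\tfrac{52}{95},\qquad\delta_3=\tfrac4{95}\cdot\tfrac{5497}{9025},\qquad\delta_4=\tfrac{64}{931}\cdot\tfrac{71}{95}\cdot\tfrac{5497}{9025}.$$
The four loads are $0.021052\ldots$, $0.038883\ldots$, $0.060228\ldots$ and $0.073187\ldots$

\paragraph{The identities of Theorem \ref{thm:seal}(i)} Put $d=H^2-2H-2$, which is positive. Then
$$\xi^1=\frac12\Big(-\frac{\kappa d}2,\ \beta\Big),\qquad\xi^H=\frac1{2H^3}\Big(\frac{3\kappa H^2}2,\ \beta\Big).$$
Give these points weights proportional to $3$ and $Hd$, whose sum is $(H-1)(H^2-H-3)$. The first component of the barycentre vanishes. Since $3H^2+d=2(2H+1)(H-1)$, the second component is
$$\frac\beta{\kappa H^2(H^2-H-3)}=P_H .$$
Finally,
$$\frac\kappa4-\beta P_H=\frac\kappa4\Big(1-\frac{H(4-H)}{H^2-H-3}\Big)=\frac{H-3}{4(H^2-H-3)}=Q_HP_H .$$

\end{document}
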